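# A short proof of the factorization theorem for modified difference ascent sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerbai, Claesson and Sagan proved that the $d$-hat map followed by the Burge transpose is a bijection from $d$-ascent sequences to $d$-Fishburn permutations, and that it equals the insertion bijection of Zang and Zhou. We prove this from the definitions by one short induction, in which the Burge transpose does not occur. We then deduce a formula for the inverse of the $d$-hat map, a characterization of its image, and an extension of their subdiagonality theorem to every $d$.

## 1. Introduction

### Definitions

We use the conventions of [CCS]. Fix an integer $d\ge0$. Words have positive integer entries, and $[n]=\{1,\dots,n\}$. For a word $\alpha=a_1\cdots a_n$, write $\alpha_k=a_1\cdots a_k$.

**Sequences.** An index $k$ is a *$d$-ascent* of $\alpha$ if $k=1$ or $a_k>a_{k-1}-d$. Let $\operatorname{Asc}_d\alpha$ be the set of $d$-ascents and $\operatorname{asc}_d\alpha$ their number. The set $A_{d,n}$ of *$d$-ascent sequences* [DS] consists of the words of length $n$ with $a_k\le 1+\operatorname{asc}_d\alpha_{k-1}$ for all $k$.

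**The hat map.** To compute $\operatorname{hat}_d(\alpha)$, go through the indices $j\in\operatorname{Asc}_d\alpha$ in increasing order. At each one, add $1$ to every entry left of position $j$ that is currently at least $a_j$. The set of *modified $d$-ascent sequences* is $\hat A_{d,n}=\operatorname{hat}_d(A_{d,n})$.

The last entry never changes, and it plays no part in the earlier steps. So if $\beta$ has last entry $b$, then

$$
\operatorname{hat}_d(\beta a)=
\begin{cases}
\operatorname{hat}_d(\beta)\,a&\text{if }a\le b-d,\\
\operatorname{hat}_d(\beta)^+\,a&\text{if }a>b-d,
\end{cases}
\tag{1}
$$

where $^+$ adds $1$ to every entry that is at least $a$.

**The Burge transpose.** A *Cayley permutation* is a word $x$ whose set of values is $[m]$ for some $m$. Let $\operatorname{nub}x$ be the set of positions where a value occurs for the first time. The Burge transpose [CC] sends $x$ to the permutation $\mathtt t(x)$ that lists the positions of the $1$s in decreasing order, then the positions of the $2$s in decreasing order, and so on.

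**Permutations.** The letters $1,2,\dots,n$ of a permutation $\pi$ are classified in that order. The letter $k$ is *inactive* if $k\ge2$, it lies left of $k-1$, and at least $d$ active letters smaller than $k$ lie between $k$ and $k-1$. Otherwise $k$ is *active*. Let $\operatorname{Act}\pi$ be the set of active letters.

The set $F_{d,n}$ of *$d$-Fishburn permutations* [ZZ] consists of the permutations of $[n]$ in which no inactive letter is immediately followed by a larger letter.

**The insertion map.** A gap of $\rho\in F_{d,n-1}$, possibly at either end, is *allowed* if inserting $n$ there gives an element of $F_{d,n}$. These are the "active sites" of [CCS]. The map $\Phi_d$ sends the empty word to the empty permutation. For $\beta a\in A_{d,n}$, the permutation $\Phi_d(\beta a)$ is obtained by inserting $n$ in the $a$th allowed gap of $\Phi_d(\beta)$, counted from the left. That this gap exists is part of the theorem.

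### The theorem

**Theorem 1.** *For all $d,n\ge 0$, the maps*

$$
A_{d,n}\xrightarrow{\ \operatorname{hat}_d\ }\hat A_{d,n}\xrightarrow{\ \mathtt t\ }F_{d,n}
$$

*are bijections, and their composite is $\Phi_d$. Moreover, for $\alpha\in A_{d,n}$ the word $\operatorname{hat}_d(\alpha)$ is a Cayley permutation, and*

$$\operatorname{nub}\operatorname{hat}_d(\alpha)=\operatorname{Act}\Phi_d(\alpha)=\operatorname{Asc}_d\alpha .$$

### Previous work

The case $d=0$ of the factorization is due to Bousquet-Mélou, Claesson, Dukes and Kitaev [BCDK, Corollary 9]. Zang and Zhou [ZZ, §2] proved that $\Phi_d$ is a bijection for every $d$. The factorization for every $d$ is the central theorem of Cerbai, Claesson and Sagan [CCS, Theorems 7.9 and 7.10]. Theirs is the only proof of it that I know.

That proof first shows, by three separate inductions, that $\operatorname{hat}_d$ produces Cayley permutations, that $\operatorname{hat}_d$ is injective, and that $\mathtt t$ is injective on its image (Propositions 3.3, 4.6 and 7.2). It then builds a generating tree for the image of $\mathtt t\circ\operatorname{hat}_d$ and determines the active sites of that tree (Lemmas 7.4–7.7). Two more inductions and a lemma from [ZZ] identify this tree with the tree of $d$-Fishburn permutations, and the composite with $\Phi_d$.

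### What is new

We write down an explicit word $\lambda(\pi)$ for which $\mathtt t(\lambda(\pi))=\pi$ is evident. We then observe that inserting a new maximum into $\pi$ changes $\lambda(\pi)$ by rule (1). All of Theorem 1, including the bijectivity of $\Phi_d$, follows from one induction. There is no second generating tree and no separate injectivity argument, and no outside result is used. Section 2 is the whole proof.

Some ingredients have antecedents. For $d=0$, reading the modified sequence from the active sites goes back to [BCDK, §4] and [CC]. Part (i) of Lemma 2 is [ZZ, Lemma 2.5], and the activity criterion in part (ii) also appears in [ZZ]. Both are proved again here.

Sections 3 and 4 are not needed for Theorem 1. They give short proofs of two other principal results of [CCS], in stronger forms.

- Corollary 3 inverts all the maps $\operatorname{hat}_d$ by one formula and characterizes their images. This answers the question opening §4 of [CCS] and gives a solution to their Problem 9.1.
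- Theorem 5 extends the subdiagonality theorem from $d=0$ to every $d$. This answers their Question 9.3.

## 2. Proof of Theorem 1

Given a permutation $\pi$ of $[n]$, draw a bar at its left end and a bar immediately after each active letter. Define a word $\lambda(\pi)$ of length $n$ by

$$\lambda(\pi)_k=\text{the number of bars to the left of the letter }k .$$

The last letter of $\pi$ lies left of no letter, so it is active. The bars therefore cut $\pi$ into nonempty blocks,

$$\pi=|\,B_1\,|\,B_2\,|\cdots|\,B_m\,| ,$$

and $\lambda(\pi)_k=i$ exactly when $k\in B_i$. In particular, $\lambda(\pi)$ is a Cayley permutation.

If $\pi$ is $d$-Fishburn, then each block is decreasing, since all its letters except the last are inactive. Thus $B_i$ lists the positions of the value $i$ in $\lambda(\pi)$ in decreasing order, and its active letter is the smallest of these positions. That is,

$$
\mathtt t(\lambda(\pi))=\pi\quad\text{and}\quad\operatorname{nub}\lambda(\pi)=\operatorname{Act}\pi
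\qquad\text{for }\pi\in F_{d,n}.
\tag{2}
$$

**Lemma 2.** *Let $n\ge2$, and let $\pi$ be obtained by inserting $n$ into a permutation $\rho$ of $[n-1]$.*

*(i) We have $\pi\in F_{d,n}$ if and only if $\rho\in F_{d,n-1}$ and $n$ is inserted in a gap that carries a bar.*

*(ii) Suppose $n$ is inserted at the $a$th bar, and let $b$ be the last entry of $\lambda(\rho)$. Then $n$ is inactive if and only if $a\le b-d$, and*

$$
\lambda(\pi)=
\begin{cases}
\lambda(\rho)\,a&\text{if }a\le b-d,\\
\lambda(\rho)^+\,a&\text{if }a>b-d.
\end{cases}
\tag{3}
$$

*Proof.* Whether a letter is active does not depend on larger letters, so the old letters keep their status.

(i) If the gap has no bar, then $n$ immediately follows an inactive letter, so $\pi\notin F_{d,n}$. If it has a bar, then every old inactive letter keeps its right neighbour, and $n$ cannot be followed by a larger letter. In that case $\pi\in F_{d,n}$ if and only if $\rho\in F_{d,n-1}$.

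(ii) The letter $n$ comes immediately after the $a$th bar, while $n-1$ lies in block $B_b$ of $\rho$. So $n$ is left of $n-1$ exactly when $a\le b$. The active letters between them are then the last letters of $B_a,\dots,B_{b-1}$, and there are $b-a$ of these. Since $d\ge0$, the letter $n$ is inactive exactly when $b-a\ge d$.

We always have $\lambda(\pi)_n=a$. If $n$ is inactive, no bar is added, so the other entries are unchanged. If $n$ is active, one bar is added just after $n$. It lies left of precisely those old letters $k$ with $\lambda(\rho)_k\ge a$. This gives (3). ∎

*Proof of Theorem 1.* We show by induction on $n$ that $\Phi_d:A_{d,n}\to F_{d,n}$ is a well-defined bijection satisfying

$$
\operatorname{Act}\Phi_d(\alpha)=\operatorname{Asc}_d\alpha
\quad\text{and}\quad
\lambda(\Phi_d(\alpha))=\operatorname{hat}_d(\alpha).
\tag{4}
$$

This is clear for $n\le1$. Let $n\ge2$, let $\beta\in A_{d,n-1}$, and put $\rho=\Phi_d(\beta)$.

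By induction $\rho$ has $1+\operatorname{asc}_d\beta$ bars, so it has an $a$th bar exactly when $\beta a\in A_{d,n}$. By Lemma 2(i), the bars mark the allowed gaps, and every element of $F_{d,n}$ comes from a unique element of $F_{d,n-1}$ and a unique bar. Hence $\Phi_d$ is a well-defined bijection in length $n$.

Also by induction, $\lambda(\rho)=\operatorname{hat}_d(\beta)$, and the last entry $b$ of this word is the last entry of $\beta$. So Lemma 2(ii) says that $n$ is active in $\Phi_d(\beta a)$ exactly when $n$ is a $d$-ascent of $\beta a$. Moreover, the right sides of (1) and (3) coincide. This proves (4) in length $n$ and completes the induction.

Combining (4) with (2) gives

$$\mathtt t\circ\operatorname{hat}_d=\mathtt t\circ\lambda\circ\Phi_d=\Phi_d ,$$

together with the last sentence of the theorem. Since $\Phi_d$ is bijective and $\operatorname{hat}_d$ maps onto $\hat A_{d,n}$ by definition, both factors are bijections. ∎

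**Example.** Take $d=2$ and $\alpha=12131532$. The successive insertions give

$$
\begin{gathered}
|1|\ \to\ |1|2|\ \to\ |3|1|2|\ \to\ |3|1|4|2|\ \to\ |53|1|4|2|\\
\to\ |53|1|4|2|6|\ \to\ |53|1|74|2|6|\ \to\ |53|8|1|74|2|6| .
\end{gathered}
$$

The letters $1,\dots,8$ end in blocks $3,5,1,4,1,6,4,2$, and indeed $\operatorname{hat}_2(\alpha)=35141642$.

## 3. The inverse and the image of the hat map

For a word $x=x_1\cdots x_n$, define $r(x)=r_1\cdots r_n$ by letting $r_k$ be the number of distinct values among $x_1,\dots,x_k$ that are at most $x_k$.

**Corollary 3.**

*(a) For $\alpha\in A_{d,n}$ we have $r(\operatorname{hat}_d(\alpha))=\alpha$.*

*(b) A Cayley permutation $x$ of length $n$ lies in $\hat A_{d,n}$ if and only if $\operatorname{nub}x=\operatorname{Asc}_d r(x)$.*

*Proof.* (a) The operation $^+$ preserves relative order, including ties. So by (1), the first $k$ entries of $\operatorname{hat}_d(\alpha)$ have the same relative order as $\operatorname{hat}_d(\alpha_k)$. The latter is a Cayley permutation ending in $a_k$. Hence $r_k=a_k$.

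(b) Necessity follows from (a) and Theorem 1. Conversely, suppose the condition holds and put $\alpha=r(x)$. The number of distinct values among $x_1,\dots,x_{k-1}$ is

$$|\operatorname{nub}x\cap[k-1]|=\operatorname{asc}_d\alpha_{k-1}.$$

So $a_k\le1+\operatorname{asc}_d\alpha_{k-1}$ for all $k$, that is, $\alpha\in A_{d,n}$.

By (a) and Theorem 1, the Cayley permutations $x$ and $\operatorname{hat}_d(\alpha)$ have the same $r$ and the same nub. These data determine the relative order of the entries. Indeed, if $k$ is outside the nub, then entry $k$ equals the $a_k$th smallest of the distinct earlier values. Otherwise it is a new value exceeding exactly $a_k-1$ of them. A Cayley permutation is determined by its relative order, so $x=\operatorname{hat}_d(\alpha)$. ∎

Since $r$ does not depend on $d$, part (a) shows that $\operatorname{hat}_d(\alpha)=\operatorname{hat}_{d'}(\alpha')$ forces $\alpha=\alpha'$. This is [CCS, Proposition 4.6].

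The *modified inversion sequences* of [CCS] are the elements of $\bigcup_{d,n}\hat A_{d,n}$. Put $\delta_k=r_{k-1}-r_k$ for $2\le k\le n$. The condition in (b) says that $\delta_k<d$ exactly when $k\in\operatorname{nub}x$. Therefore a Cayley permutation $x$ is a modified inversion sequence if and only if every position $k\notin\operatorname{nub}x$ satisfies

$$
\delta_k\ge0
\qquad\text{and}\qquad
\delta_k>\delta_j\ \text{ for all } j\in\operatorname{nub}x\setminus\{1\}.
$$

For sufficiency, take $d$ to be the least nonnegative integer exceeding all these $\delta_j$.

## 4. Subdiagonal permutations

Let $n\ge1$, and let $I_n$ be the set of *inversion sequences*, the words of length $n$ with $a_k\le k$ for all $k$. It contains every $A_{d,n}$. Every index of an inversion sequence is an $(n-1)$-ascent, so $I_n=A_{n-1,n}$.

Following [CCS], put $\operatorname{hat}_{\max}=\operatorname{hat}_{n-1}$ on $I_n$. Since $r(x)$ always lies in $I_n$, the condition of Corollary 3(b) becomes $\operatorname{nub}x=[n]$. Thus $\operatorname{hat}_{\max}$ is a bijection from $I_n$ to the permutations of $[n]$, with inverse $r$.

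In the rest of this section, $\pi=p_1\cdots p_n$ is a permutation and $\alpha=r(\pi)$. Explicitly, $a_k=|\{i\le k:p_i\le p_k\}|$.

**Lemma 4.** *Let $c_1,\dots,c_n$ be integers with $c_{k+1}\le c_k+1$. Then $a_k\le c_k$ for all $k$ if and only if $p_k\le c_k+n-k$ for all $k$.*

*Proof.* We have

$$p_k=a_k+|\{j>k:p_j<p_k\}|\le a_k+n-k,$$

which gives the forward implication.

For the converse, suppose $a_k>c_k$ for some $k$, and take the largest such $k$. If some later letter exceeds $p_k$, let $p_j$ be the first one. Then $a_j$ counts everything counted by $a_k$, and also the indices $k+1,\dots,j$. Hence

$$a_j\ge a_k+j-k>c_k+j-k\ge c_j,$$

contrary to the choice of $k$. So all later letters are smaller than $p_k$, and $p_k=a_k+n-k>c_k+n-k$. ∎

Call $k\ge2$ a *$d$-drop* of $\pi$ if $p_{k-1}>p_k$ and at least $d$ of the letters $p_1,\dots,p_{k-2}$ have values between $p_k$ and $p_{k-1}$. Let $e_k$ be the number of $d$-drops in $[k]$.

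**Theorem 5.** *For every $d\ge0$, the map $\operatorname{hat}_{\max}$ restricts to a bijection from $A_{d,n}$ to the permutations of $[n]$ satisfying $p_k\le n-e_k$ for all $k$.*

*Proof.* If $p_{k-1}<p_k$, then $a_{k-1}<a_k$. If $p_{k-1}>p_k$, then

$$a_{k-1}-a_k=|\{i\le k-2: p_k<p_i<p_{k-1}\}|.$$

So the $d$-drops of $\pi$ are exactly the indices that are not $d$-ascents of $\alpha$, and $\operatorname{asc}_d\alpha_k=k-e_k$.

Next, $\alpha\in A_{d,n}$ if and only if $a_k\le\operatorname{asc}_d\alpha_k$ for all $k$. These inequalities clearly imply the defining ones. In the other direction, the two inequalities are identical at a $d$-ascent. At any other index, $a_k\le a_{k-1}\le\operatorname{asc}_d\alpha_{k-1}$ by induction on $k$.

Now apply Lemma 4 with $c_k=k-e_k$. ∎

For $d=0$, the letter $p_k$ lies in the $(e_k+1)$st maximal increasing run. The condition then says that all letters of the $i$th increasing run are at most $n+1-i$. These are the *ir-subdiagonal* permutations, and we recover [CCS, Theorem 6.2]. In particular, they are equinumerous with ascent sequences, which are counted by the Fishburn numbers [BCDK].

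The companion result for decreasing runs follows from the same lemma. Let $w_k$ count the indices $2\le j\le k$ with $a_j\le a_{j-1}$. A *weak descent sequence* is defined by $a_k\le1+w_{k-1}$ for all $k$. This is equivalent to $a_k\le 1+w_k$ for all $k$, because the two bounds differ only where $a_k\le a_{k-1}$. The letter $p_k$ lies in the $(k-w_k)$th maximal decreasing run. So Lemma 4 with $c_k=1+w_k$ shows that $\alpha$ is a weak descent sequence exactly when all letters of the $i$th decreasing run of $\pi$ are at most $n+1-i$, for every $i$. This is the bijection of [CCS, Theorem 6.4].
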